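\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,longtable,array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\II}{I\!I}
\newcommand{\Aut}{\operatorname{Aut}}
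\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Dih}{\operatorname{Dih}}
\newcommand{\voa}{vertex operator algebra}

\begin{document}

\title[The Cyclic Orbifold Graph]{The Cyclic Orbifold Graph of Schellekens' Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every pair of the $70$ strongly rational, holomorphic \voa{}s of central charge $24$ with non-zero weight-one space, we decide whether one is a cyclic orbifold construction of the other. No restriction is placed on the automorphism. The answer is yes exactly when both lie in one of $15$ explicit sets, which are indexed by conjugacy classes of $\Co_0$.

In particular, we determine all cyclic orbifold constructions of each of the $24$ Niemeier lattice \voa{}s. This extends the main theorem of H\"ohn and M\"oller from short automorphisms to all automorphisms of finite order.

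The proof attaches to each outer automorphism a Lorentzian lattice whose cusps are pairwise related by cyclic orbifold constructions, and shows that one of the cusps is the Leech lattice \voa{}.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Schellekens \cite{Sch93} found in 1993 that at most $71$ Lie algebras occur as the weight-one space $V_1$ of a strongly rational, holomorphic \voa{} $V$ of central charge $24$. For $V_1\neq\{0\}$ the classification he predicted has since been completed by many authors (see \cite{HM22} for references):

\begin{thm*}
Every non-zero Lie algebra on Schellekens' list is the weight-one space of exactly one such \voa{}, up to isomorphism.
\end{thm*}

Let $\cS$ be the set of these $70$ \voa{}s. Most of them were found by the cyclic orbifold construction $V\mapsto V^{\orb(g)}$ of \cite{EMS20}. We call $V$ and $V'$ \emph{neighbours}, and write $V\sim V'$, if $V'\cong V^{\orb(g)}$ for an automorphism $g$ of some finite order.

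\medskip

Parts of this relation are known. M\"oller and Scheithauer \cite{MS23} proved that every member of $\cS$ is a neighbour of the Leech lattice \voa{} $V_\Lambda$ (see also \cite{ELMS21}). H\"ohn and M\"oller \cite{HM22} proved that every member arises from some Niemeier lattice \voa{} $V_N$ by one of $226$ \emph{short} automorphisms. These project to the $11$ Frame shapes that divide $\cS$ into H\"ohn's families A to K \cite{Hoe17}. The orbifold constructions of order $2$ are classified in \cite{HM23}. M\"oller and Rayhaun \cite{MR24} study chains of orbifold constructions of prime order and show that the members of one family share conformal subalgebras. For the Niemeier lattices themselves, Kneser neighbours are treated in \cite{CL19}.

These results restrict the automorphism or the starting point, or they allow several steps. In this text we determine the whole relation:

\begin{thm*}[Theorem~\ref{thm:main}]
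Two members of $\cS$ are neighbours if and only if both lie in one of the $15$ sets $\cN_\sigma$ in Table~\ref{tab:main}. Here $\sigma\in\Co_0$ runs through the Frame shapes of the $11$ families and the four further Frame shapes $3^8$, $2^44^4$, $4^6$ and $6^4$.
\end{thm*}

For the Niemeier lattices this gives:

\begin{thm*}[Corollary~\ref{cor:niemeier}]
Exactly $1211$ of the $1680$ pairs $(N,V)$, with $N$ a Niemeier lattice and $V\in\cS$, satisfy $V\sim V_N$. The lattice with root system $A_1^{24}$ yields all of $\cS$ except $A_{2,2}F_{4,6}$, and the one with root system $A_2^{12}$ yields all of $\cS$ except $A_{6,7}$. Only the Leech lattice yields all $70$.
\end{thm*}

The short automorphisms account for at most $226$ of these pairs. For example, $V_{E_8^3}$ has no short automorphism leading to family C, yet exactly three of the six members of that family are its neighbours.

\medskip

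The proof rests on two structural results. To $V\in\cS$ and an outer automorphism $\nu$ we attach a Lorentzian object $\MM(V,\nu)$. Each of its cusps carries a member of $\cS$.

\begin{thm*}[Theorems~\ref{thm:cusps} and~\ref{thm:leech}]
Two members of $\cS$ are neighbours if and only if they occur at cusps of the same $\MM(V,\nu)$. Every $\MM(V,\nu)$ is isomorphic to $\MM(V_\Lambda,\sigma)$ for some $\sigma\in\Co_0$.
\end{thm*}

In the cases we need, $\sigma$ can be read off from the action of $\nu$ on the Dynkin diagram of $V_1$. We then use the groups $\Out(V)$, which were computed by Betsumiya, Lam and Shimakura \cite{BLS23}.

Several of the ideas have precedents. For $\nu=1$ the Lorentzian picture is that of \cite{Hoe17,Mor21}, modelled on the description of the Niemeier lattices inside $\II_{25,1}$ \cite{CS99}. Twisted versions for the Moonshine module appear in \cite{Car12,PPV16}. We find the Leech cusp with an automorphic product of singular weight, and cusps at which such a product does not vanish are exploited in a similar way in \cite{WW22,DSW23,SWW26}.

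We do not determine which orders of $g$ occur for a given pair of neighbours.

\subsection*{Outline}
Section~\ref{sec:prelim} collects the known facts that we use and proves two lemmas on fixed-point subalgebras. Section~\ref{sec:lorentz} develops the Lorentzian picture. Section~\ref{sec:inv} computes three numerical invariants of $\MM(V,\nu)$. Section~\ref{sec:class} states and proves the main result.

\subsection*{Computer Calculations}
The arguments below can be checked by hand. They rely on published tables from \cite{BLS23,HM22,Kon85,HL90}, some of which were obtained by computer.

\section{Schellekens' List and Cyclic Orbifolds}\label{sec:prelim}

In this section we fix notation and quote the results that serve as input. The members of $\cS$ are labelled A1 to K1 as in \cite{Hoe17,HM22}, where the letter is the family. The labels we need are explained in Tables~\ref{tab:niemeier} and~\ref{tab:outer}.

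\subsection{Automorphism Groups}\label{sec:aut}
Let $V\in\cS$. If $V_1$ is abelian, then $V\cong V_\Lambda$. Otherwise $V_1$ is semisimple, $\dim V_1>24$, and $V_1$ generates a simple affine \voa{} of positive integer levels that has the same Virasoro vector as $V$ \cite{DM04,DM06}. We normalise the invariant form $\langle\cdot,\cdot\rangle$ so that the long roots of an ideal of level $k$ have norm $2/k$. We fix a Cartan subalgebra $\h$ of $V_1$ and identify it with its dual.

Put $\Out(V)=\Aut(V)/\Inn(V)$. Then $\Out(V_\Lambda)=\Co_0$. Suppose that $V_1$ is semisimple, and let $Z(V)$ be the group of automorphisms acting trivially on $V_1$. By \cite[Theorem~1.1]{BLS23}, $Z(V)$ is a finite subgroup of $\Inn(V)$. It is central there and hence lies in the torus $\{\e^{2\pi\ii h_0}\mid h\in\h\}$. It follows that $\Out(V)$ acts faithfully on the Dynkin diagram of $V_1$. Table~1 of \cite{BLS23} gives $Z(V)$ and $\Out(V)$ as abstract groups.

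For $\nu\in\Out(V)$ we choose a lift $\hat\nu$ of finite order. We take a standard lift if $V=V_\Lambda$, and a lift acting on $V_1$ as a diagram automorphism otherwise. By \cite[Sections~2.2, 2.3 and~3.3]{HM22} we have:

\begin{prop}[Conjugacy Classes]\label{prop:conj}
An automorphism $g$ of finite order whose image in $\Out(V)$ is conjugate to $\nu$ is conjugate to $\hat\nu\,\e^{2\pi\ii h_0}$ for some $h\in\h^\nu$. The space $\h^\nu$ is a Cartan subalgebra of the fixed-point subalgebra of $\hat\nu\,\e^{2\pi\ii h_0}$ in $V_1$.
\end{prop}

In particular, $V_1^g\neq\{0\}$ unless $V\cong V_\Lambda$.

\subsection{Cyclic Orbifold Construction}\label{sec:orb}
We call a strongly rational \voa{} $U$ \emph{pointed} if all its irreducible modules are simple currents and all of them except $U$ have positive conformal weight. The following facts are from \cite{EMS20}. The irreducible modules $U^\gamma$ are indexed by a finite abelian group $R(U)$, and the conformal weight modulo $\Z$ is a non-degenerate quadratic form $q$ on $R(U)$. For an isotropic subgroup $J$, the sum $\bigoplus_{\gamma\in J}U^\gamma$ is a pointed \voa{}, unique up to isomorphism, with quadratic space $J^\perp/J$.

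\begin{lem}[Positivity]\label{lem:pos}
Let $V\in\cS$ and let $g\neq1$ have finite order. Then the irreducible $g$-twisted module $V(g)$ has positive conformal weight.
\end{lem}
\begin{proof}
For $V_\Lambda$ see \cite[Section~3.4]{HM22}. Otherwise $V(g)$ is a sum of integrable highest-weight modules over the $g$-twisted affinisation of $V_1$ (cf.\ \cite{Li96}), and the Virasoro algebra acts by the Sugawara construction. These modules are unitary \cite[Theorem~11.7]{Kac90}. So $L_0\geq0$, and a vector $v\neq0$ of weight $0$ would satisfy $L_{-1}v=0$.

Let $u\in V$ be an eigenvector of $g$ with eigenvalue different from $1$. As $V$ is simple, there is a largest $n$ with $u_nv\neq0$, and $n\notin\Z$. Then $0=L_{-1}u_{n+1}v=-(n+1)u_nv$, a contradiction.
\end{proof}

For a finite abelian group $A\subseteq\Aut(V)$, the algebra $V^A$ is strongly rational \cite{Miy15,CM16}, and each of its irreducible modules occurs in some $V(a)$ with $a\in A$ \cite{DRX17}. By Lemma~\ref{lem:pos}, those other than $V^A$ have positive conformal weight.

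For $g$ of order $n$, the algebra $V^g$ is pointed \cite{EMS20}. If $g$ has type $0$, meaning that the conformal weight of $V(g)$ lies in $\frac1n\Z$, then $R(V^g)\cong\Z_n^2$ with $q(i,j)=ij/n$. The subgroup $\{0\}\times\Z_n$ gives $V$, and its unique isotropic complement gives $V^{\orb(g)}$. This construction can be inverted, so the relation $\sim$ is symmetric.

\begin{lem}[Heisenberg Commutant]\label{lem:core}
Let $V\in\cS$, let $g$ have finite order and let $\ft$ be a Cartan subalgebra of $V_1^g$, of dimension $r>0$. Then $U=\Com_{V^g}(\ft)$ is pointed, has central charge $24-r$ and satisfies $U_1=\{0\}$. There are an even lattice $K$ spanning $\ft$ and a finite abelian group $A\ni g$ with $V^A=V_K\otimes U$.
\end{lem}
\begin{proof}
By \cite{Mas14} and \cite[Section~4.3]{CKLR19}, $U$ is strongly rational, its commutant in $V^g$ is a lattice \voa{} $V_K$ of rank $r$, and $V^g$ is a simple-current extension of $V_K\otimes U$ graded by a subgroup $G$ of $K'/K$. Since $\ft$ is self-centralising, $U_1=\{0\}$. Let $A$ be generated by $g$ and the $\e^{2\pi\ii h_0}$ with $h\in K'$. Then $V^A=V_K\otimes U$, which gives the positivity for $U$.

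Let $X$ be an irreducible $U$-module. As $K'/K$ is non-degenerate, some $V_{\lambda+K}\otimes X$ has trivial monodromy with all simple currents in $G$. Its $G$-orbit is free, so it induces an irreducible $V^g$-module of the same quantum dimension. That dimension is $1$ because $V^g$ is pointed. Hence $X$ is a simple current \cite{DJX13}.
\end{proof}

\section{Lorentzian Picture}\label{sec:lorentz}

In this section we translate the neighbour relation into lattice theory and show that the Leech lattice appears at a cusp. Throughout, $U$ is a pointed \voa{} of central charge $24-r$ with $r\in\Z_{>0}$ and $U_1=\{0\}$, and $R=R(U)$.

\subsection{Lattices with Coefficients}
Let $E$ be a non-degenerate rational quadratic space. On $E\oplus R$ define $q(x,\gamma)=\langle x,x\rangle/2+q(\gamma)\in\Q/\Z$, with associated bilinear form $b$. Let $\cK\subseteq E\oplus R$ be a finitely generated subgroup whose projection spans $E$. Then $\cK^{\perp\perp}=\cK$, and every homomorphism $\cK\to\Q/\Z$ equals $b(\cdot,\xi)$ for some $\xi\in E\oplus R$, unique modulo $\cK^\perp$.

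A \emph{$U$-lattice} in $E$ is such a subgroup $\cL$ with $q(\cL)=0$ and $\cL^\perp=\cL$. Put $P=\cL\cap E$ and $I=\cL\cap R$. By duality, the projections of $\cL$ to $E$ and $R$ are $P'$ and $I^\perp$, and
\begin{equation}\label{eq:glue}
P'/P\cong I^\perp/I.
\end{equation}

Now let $E$ be positive definite of dimension $r$, and let $M(1,x)$ be the Fock module of charge $x$. Then
\[
V_\cL=\bigoplus_{(x,\gamma)\in\cL}M(1,x)\otimes U^\gamma
\]
is a holomorphic simple-current extension of $V_P\otimes U$, so $V_\cL\in\cS$. Each $\xi\in E\oplus R$ defines an automorphism $g_\xi$ of finite order, which acts by $\e^{2\pi\ii b(\lambda,\xi)}$ on the summand $\lambda\in\cL$. For $\xi=h\in E$ it is $\e^{2\pi\ii h_0}$.

\begin{lem}\label{lem:dict}
\leavevmode
\begin{enumerate}
\item In the situation of Lemma~\ref{lem:core}, $(V,g)\cong(V_\cL,g_\xi)$ for a $U$-lattice $\cL$ in $E=K\otimes\Q$ and some $\xi$ such that $b(\cdot,\xi)$ is injective on $I$.
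\item If $g$ has type $0$, one may take $q(\xi)=0$. Then $V^{\orb(g)}\cong V_{\cK+\Z\xi}$, where $\cK=\{\lambda\in\cL\mid b(\lambda,\xi)=0\}$.
\item If $\cL$ and $\tilde\cL$ are $U$-lattices in $E$ and $\cL/(\cL\cap\tilde\cL)$ is cyclic, then $V_\cL\sim V_{\tilde\cL}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The eigenspaces of $A$ on $V$ are pairwise non-isomorphic irreducible $V^A$-modules \cite{DM97}. So $V$ is a simple-current extension of $V_K\otimes U$ on which $g$ acts by a character. The grading group is self-dual because $V$ is holomorphic. The $g$-fixed part of $\Com_V(\ft)=\bigoplus_{\gamma\in I}U^\gamma$ is $U$, which gives the injectivity.

(2) We have $R(V^g)=\cK^\perp/\cK$ and $\cK^\perp=\cL+\Z\xi$. The isotropic complement of $\cL/\cK$ is generated by an element of $\xi+\cL$.

(3) Put $\cK=\cL\cap\tilde\cL$ and let $g$ act on $V_\cL$ by a faithful character of $\cL/\cK$. Then $R(V_\cL^g)=\cK^\perp/\cK=\cL/\cK\oplus\tilde\cL/\cK$. So $\cL/\cK$ has an isotropic complement, $g$ has type $0$ and $V_\cL^{\orb(g)}\cong V_{\tilde\cL}$.
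\end{proof}

\subsection{Cusps}

\begin{defi}[Lorentzian Model]
A \emph{model} is a pair $(U,\LL)$, where $\LL$ is a $U$-lattice in a space $\E$ of signature $(r+1,1)$ and $\LL\cap R=\{0\}$. An isomorphism of models consists of an isomorphism of the algebras $U$ and an isometry of the spaces $\E$ that together identify the lattices. A \emph{cusp} is a primitive isotropic vector $z$ of the even lattice $M=\LL\cap\E$.
\end{defi}

By \eqref{eq:glue}, $\LL$ is the graph of a map $M'\to R$ that induces an anti-isometry $M'/M\to R$. For a cusp $z$, let $\cL_z$ be the image of $\LL\cap(z^\perp\oplus R)$ in $(z^\perp/\Q z)\oplus R$.

Models are built as follows. Let $\cL$ be a $U$-lattice in a positive-definite space $E$ of dimension $r$, and let $\xi\in E\oplus R$. Put $\E=E\oplus\Q z\oplus\Q w$, where $z,w$ are isotropic, orthogonal to $E$ and satisfy $\langle z,w\rangle=-1$. Define
\begin{equation}\label{eq:susp}
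S(\cL,\xi)=\bigl\{\lambda+i\xi+iw+jz\bigm|\lambda\in\cL,\ i\in\Z,\ j\in\Q,\ j\equiv b(\lambda,\xi)+i\,q(\xi)\bmod\Z\bigr\}.
\end{equation}

\begin{lem}\label{lem:susp}
\leavevmode
\begin{enumerate}
\item $S(\cL,\xi)$ is a $U$-lattice. It defines a model if and only if $b(\cdot,\xi)$ is injective on $I$. In that case $z$ is a cusp and $\cL_z=\cL$.
\item Adding an element of $\cL$ or of $E$ to $\xi$ does not change the isomorphism class of the model.
\item Let $z$ be a cusp of a model $(U,\LL)$, let $w\in\E$ be isotropic with $\langle z,w\rangle=-1$, and identify $z^\perp/\Q z$ with $E=\{z,w\}^\perp$. Then $\cL_z$ is a $U$-lattice and $\LL=S(\cL_z,\xi)$ for some $\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On an element of \eqref{eq:susp}, $q$ takes the value $i\,b(\lambda,\xi)+i^2q(\xi)-ij=0$. Suppose that $\eta+aw+cz$ is orthogonal to $S(\cL,\xi)$. Pairing with $z$ gives $a\in\Z$, so after subtracting an element of $S(\cL,\xi)$ we may assume $a=0$. Pairing with the elements with $i=0$ gives $\eta\in\cL$. Pairing with one with $i=1$ gives $c\equiv b(\eta,\xi)$. This proves self-duality. The other claims follow by setting $i=0$.

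(2) Adding an element of $\cL$ does not change the set \eqref{eq:susp}. For $y\in E$, the isometry
\[
x+iw+jz\longmapsto x+iy+iw+\bigl(j+\langle x,y\rangle+i\langle y,y\rangle/2\bigr)z
\]
of $\E$ maps $S(\cL,\xi)$ to $S(\cL,\xi+y)$.

(3) As $z$ is primitive in $M$, we have $\langle z,M'\rangle=\Z$. So $\LL$ contains an element $\xi+w+j_0z$, and $j_0\equiv q(\xi)$ because $q$ vanishes on it. Every $\lambda+jz\in\LL$ has $q(\lambda)=0$ and $j\equiv b(\lambda,\xi)$. These elements generate $\LL$, which is therefore given by \eqref{eq:susp} with $\cL=\cL_z$. If $\eta\in\cL_z^\perp$ and $c\equiv b(\eta,\xi)$, then $\eta+cz\in\LL^\perp=\LL$. Hence $\cL_z$ is self-dual.
\end{proof}

We write $V_z=V_{\cL_z}$ and say that $V_z$ \emph{occurs} in the model.

Let $V\in\cS$ and $\nu\in\Out(V)$ with $\h^\nu\neq\{0\}$. Choose a lift $g$ of finite order, write $(V,g)\cong(V_\cL,g_\xi)$ as in Lemma~\ref{lem:dict}, and set
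\[
\MM(V,\nu)=(U,S(\cL,\xi)).
\]
Up to isomorphism this depends only on the conjugacy class of $\nu$. Indeed, the Cartan subalgebras of $V_1^g$ are conjugate under inner automorphisms that commute with $g$. By Proposition~\ref{prop:conj} we may thus take $g=\hat\nu\,\e^{2\pi\ii h_0}$ and $\ft=\h^\nu$, and $h\in E$ because $g$ has finite order. Then $U$ and $\cL$ do not depend on $h$, and $\xi$ changes by $h$. Now apply Lemma~\ref{lem:susp}(2).

\begin{thm}[Cusp Criterion]\label{thm:cusps}
\leavevmode
\begin{enumerate}
\item An algebra $V\in\cS$ occurs in a model if and only if that model is isomorphic to $\MM(V,\nu)$ for some $\nu\in\Out(V)$.
\item Any two algebras occurring in one model are neighbours.
\item Any two neighbours in $\cS$ occur in a common model.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma~\ref{lem:susp}(1), $V$ occurs in $\MM(V,\nu)$. Conversely, let $z$ be a cusp of $(U,\LL)$ and write $\LL=S(\cL_z,\xi)$. As $b(\cdot,\xi)$ is injective on $\cL_z\cap R$, the commutant of $\ft=E\otimes\C$ in $V_z^{g_\xi}$ is $U$. Since $U_1=\{0\}$, the toral subalgebra $\ft$ is a Cartan subalgebra of $(V_z^{g_\xi})_1$. So the model is $\MM(V_z,\nu)$, where $\nu$ is the image of $g_\xi$.

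(2) Let $z$ and $z'$ be cusps. If they are proportional, then $V_z=V_{z'}$. Otherwise take $w=-z'/\langle z,z'\rangle$ in Lemma~\ref{lem:susp}(3). Then $\cL_z$ and $\cL_{z'}$ are $U$-lattices in the same space $E$, and both contain
\[
\cK=\LL\cap(E\oplus R)=\{\lambda\in\cL_z\mid b(\lambda,\xi)=0\}.
\]
The group $\cL_z/\cK$ is a finite subgroup of $\Q/\Z$ and hence cyclic. So is its quotient $\cL_z/(\cL_z\cap\cL_{z'})$, and Lemma~\ref{lem:dict}(3) applies.

(3) Let $V'\cong V^{\orb(g)}$. If both algebras are $V_\Lambda$, there is nothing to prove. By symmetry we may assume $V\not\cong V_\Lambda$, so that $V_1^g\neq\{0\}$. Take $\cL$, $\xi$ and $\cK$ as in Lemma~\ref{lem:dict}(2). The elements of $S(\cL,\xi)$ with $j=0$ are the $\lambda+i\xi+iw$ with $\lambda\in\cK$. So the cusp $z'$ on the line $\Q w$ has $\cL_{z'}=\cK+\Z\xi$, and $V_{z'}\cong V'$.
\end{proof}

\subsection{Leech Cusp}

\begin{thm}[Leech Cusp]\label{thm:leech}
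Every model $\MM(V,\nu)$ is isomorphic to $\MM(V_\Lambda,\sigma)$ for some $\sigma\in\Co_0$ with $\rk\Lambda^\sigma=\dim\h^\nu$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:cusps}(1) it suffices to show that $V_\Lambda$ occurs. We may assume $\dim V_1>24$.

The lattice $M(-1)$ has signature $(1,r+1)$ and discriminant form $R$. Denote its bilinear form by $(\cdot,\cdot)$. By \cite{Zhu96} and \cite[Section~3]{EMS20},
\[
F=\eta^{-r}\sum_{\gamma\in R}\ch_{U^\gamma}\mathfrak{e}_\gamma
\]
is a weakly holomorphic modular form of weight $-r/2$ for the Weil representation of $R$. Its coefficients are non-negative integers. Its $\mathfrak{e}_0$-component has constant term $r$, because $U_1=\{0\}$. By \cite[Theorem~13.3]{Bor98}, $F$ lifts to a holomorphic automorphic product $\Psi$ of weight $r/2$ on the lattice $M(-1)\oplus\II_{1,1}$ of signature $(2,r+2)$.

Let $z$ be a cusp with $V_z\cong V$, and let $C$ be the positive cone of $M(-1)\otimes\mathbb{R}$ whose closure contains $z$. Write $\Psi(Z)=\sum_\lambda a(\lambda)\e^{2\pi\ii(\lambda,Z)}$ on the tube domain over $C$. The cone is divided into Weyl chambers $W$ with Weyl vectors $\rho_W$, and each cusp in $\overline C$ lies in the closure of some chamber. We use three facts.
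\begin{itemize}
\item[(a)] The weight $r/2$ is singular, so $a(\lambda)\neq0$ implies $(\lambda,\lambda)=0$ \cite[Corollary~3.3]{Bor95}.
\item[(b)] The product expansion for $W$ shows that $a(\rho_W)\neq0$, and that $(\rho_W,y)\leq(\lambda,y)$ whenever $a(\lambda)\neq0$ and $y\in\overline W$.
\item[(c)] If a cusp $y$ lies in $\overline W$, then by \cite[Theorem~10.4]{Bor98} $\rho_W$ is rational and $24(\rho_W,y)$ is the constant term of
\[
E_2\,\eta^{-r}\sum_{(x,\gamma)\in\cL_y}\e^{\pi\ii\tau\langle x,x\rangle}\ch_{U^\gamma}=E_2\ch_{V_y},
\]
where $E_2=1-24\,\e^{2\pi\ii\tau}-\cdots$. That is, $24(\rho_W,y)=\dim(V_y)_1-24$.
\end{itemize}

Choose $W$ with $z\in\overline W$. By (a) and (b), $\rho_W$ is isotropic. By (c), it is rational and $(\rho_W,z)>0$. So it is a positive multiple of a cusp $y\in\overline C$. Choose $W_0$ with $y\in\overline{W_0}$. Then (c) and (b) give
\[
\dim(V_y)_1-24=24(\rho_{W_0},y)\leq24(\rho_W,y)=0.
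\]
As $V_y\in\cS$, this forces $V_y\cong V_\Lambda$.
\end{proof}

In particular, the algebra $U$ in Lemma~\ref{lem:core} is always of the form $V_{\Lambda_\sigma}^{\hat\sigma}$, where $\Lambda_\sigma$ is the coinvariant lattice. For $g=1$ this is a result of \cite{Hoe17}.

\section{Rank, Level and Determinant Formulae}\label{sec:inv}

In this section we compute three invariants of a model, all of which depend only on $U$. They are the \emph{rank} $r$, the \emph{determinant} $d=|R|$, and the \emph{level} $\ell$, which is the least positive integer with $\ell q=0$ on $R$. For $(V,g)\cong(V_\cL,g_\xi)$ as in Lemma~\ref{lem:dict}, equation~\eqref{eq:glue} gives
\begin{equation}\label{eq:det}
d=|I|^2/\det P'.
\end{equation}
Here $P'$ is the lattice of $\ft$-weights of $V$, and $|I|$ is the order of $g$ on $\Com_V(\ft)$.

\subsection{Lattice Vertex Operator Algebras}
Let $\sigma\in\Co_0$ have order $m$ and Frame shape $\prod_tt^{b_t}$, with $\sum_tb_t>0$. The standard lift $\hat\sigma$ has order $\hat m=2m$ if some power of $\sigma$ has Frame shape $2^{12}$, and order $\hat m=m$ otherwise. Put
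\[
\rho_\sigma=1-\frac1{24}\sum_t\frac{b_t}{t},\qquad D_\sigma=m^2\prod_tt^{b_t}.
\]

\begin{prop}\label{prop:leechinv}
The model $\MM(V_\Lambda,\sigma)$ has rank $\sum_tb_t$. Its level is the least common multiple of $\hat m$ and the denominator of $\rho_\sigma$. The quotient $D_\sigma/d$ is the square of an integer.
\end{prop}
\begin{proof}
The rank is $\rk\Lambda^\sigma=\sum_tb_t$. Let $\pi$ be the projection to $\h^\sigma$. We use the facts on standard lifts recalled in \cite[Sections~2.3 and~3.4]{HM22}. The automorphism $\hat\sigma^m$ acts on the component of weight $\alpha\in\Lambda$ by $(-1)^{m\langle\pi\alpha,\pi\alpha\rangle}$. Hence $|I|=m$, and $\langle x,x\rangle/2\in\frac1{\hat m}\Z$ for all $x\in P'=\pi(\Lambda)$.

By \eqref{eq:det}, $d=m^2\det\Lambda^\sigma=m^2[\Lambda_\sigma':\Lambda_\sigma]$. We have $[\Lambda_\sigma':(1-\sigma)\Lambda_\sigma']=\prod_tt^{b_t}$ and $(1-\sigma)\Lambda_\sigma'=(1-\sigma)\Lambda$. So $D_\sigma/d=[\Lambda_\sigma:(1-\sigma)\Lambda]$. This index is the square of the dimension of the top level of $V_\Lambda(\hat\sigma)$.

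The coset $\xi+\cL$ indexes the summands of the module twisted by $\hat\sigma^{\pm1}$, where the sign is a matter of convention. Its top level has $\ft$-weight $0$ and conformal weight $\rho_\sigma$. So we may take $\xi\in R$ with $q(\xi)=\rho_\sigma$. The group $R$ is generated by $\xi$ and $I^\perp$, because $b(\cdot,\xi)$ is injective on $I$. For $(x,\gamma)\in\cL$ we have $q(\gamma)=-\langle x,x\rangle/2\in\frac1{\hat m}\Z/\Z$. The values $b(\gamma,\xi)$ describe the eigenvalues of $\hat\sigma$, so they fill $\frac1{\hat m}\Z/\Z$. This gives the level.
\end{proof}

The Frame shapes of $\Co_0$ are listed in \cite{Kon85,HL90}. Their positive ranks are $2$, $4$, $6$, $8$, $10$, $12$, $16$ and $24$. Table~\ref{tab:conway} shows all Frame shapes of rank at least $6$, and those of rank $4$ whose order is divisible by $6$ or $10$. Every prime factor of $\ell$ divides $d$ and hence $m$, so no other Frame shape of rank $4$ has level divisible by $6$ or $10$.

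\begin{table}[ht]
\caption{Frame shapes in $\Co_0$ with rank, level and $D_\sigma$. The $15$ principal classes are marked by their family or by $\bullet$.}\label{tab:conway}
\small
$\begin{array}{r|l|r|l|c||r|l|r|l|c}
r&\sigma&\ell&D_\sigma&&r&\sigma&\ell&D_\sigma&\\\hline
24&1^{24}&1&1&\text{A}&6&1^22^14^18^2&8&2^{15}&\text{I}\\
16&1^82^8&2&2^{10}&\text{B}&6&2^36^3&12&2^83^5&\text{J}\\
12&1^63^6&3&3^8&\text{C}&6&4^6&16&2^{16}&\bullet\\
12&2^{12}&4&2^{14}&\text{D}&4&1^{-2}2^43^{-2}6^4&6&2^{10}3^4&\\
10&1^42^24^4&4&2^{14}&\text{E}&4&1^{-1}2^{-1}3^36^3&6&2^43^8&\\
8&1^{-8}2^{16}&2&2^{18}&&4&1^12^{-2}3^{-3}6^6&6&2^63^5&\\
8&1^82^{-8}4^8&4&2^{12}&&4&1^22^15^{-2}10^3&10&2^65^3&\\
8&1^45^4&5&5^6&\text{F}&4&1^32^{-2}5^110^2&10&2^25^5&\\
8&1^22^23^26^2&6&2^63^6&\text{G}&4&1^{-2}2^35^210^1&10&2^65^5&\\
8&2^44^4&8&2^{16}&\bullet&4&1^22^{-2}3^24^26^{-2}12^2&12&2^83^4&\\
8&3^8&9&3^{10}&\bullet&4&1^12^23^14^{-2}12^2&12&2^63^5&\\
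6&1^{-3}3^9&3&3^{11}&&4&1^23^{-2}4^16^212^1&12&2^{10}3^3&\\
6&1^{-4}2^64^4&4&2^{18}&&4&1^{-2}2^23^24^112^1&12&2^{10}3^5&\\
6&1^42^13^{-4}6^5&6&2^83^3&&4&2^210^2&20&2^65^4&\text{K}\\
6&1^52^{-4}3^16^4&6&2^23^7&&4&2^14^16^112^1&24&2^{10}3^4&\\
6&1^{-4}2^53^46^1&6&2^83^7&&4&6^4&36&2^63^6&\bullet\\
6&1^37^3&7&7^5&\text{H}&&&&&
\end{array}$
\end{table}

We call the $15$ marked Frame shapes \emph{principal}. Each belongs to a single conjugacy class of $\Co_0$. By the table, each is determined among all classes by the pair $(r,\ell)$.

We say that $\nu\in\Out(V)$ \emph{has class} $\sigma$ if $\MM(V,\nu)\cong\MM(V_\Lambda,\sigma)$. By Theorem~\ref{thm:leech}, every $\nu$ with $\h^\nu\neq\{0\}$ has a class. If it has a principal class, then it has no other. Otherwise we call $\nu$ \emph{exceptional}.

\begin{cor}\label{cor:latclass}
Let $N$ be a Niemeier lattice and let $\nu\in\Out(V_N)$ have Frame shape $\sigma$. Then $\MM(V_N,\nu)$ and $\MM(V_\Lambda,\sigma)$ have the same invariants $r$, $\ell$ and $d$. So $\nu$ has class $\sigma$ if $\sigma$ is principal, and $\nu$ is exceptional otherwise.
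\end{cor}
\begin{proof}
Here $U=V_{N_\nu}^{\hat\nu}$, which is isomorphic to $V_{\Lambda_\sigma}^{\hat\sigma}$ by \cite[Section~5.2]{HM22}.
\end{proof}

\subsection{Semisimple Weight-One Lie Algebras}
Let $V_1$ be semisimple and let $\nu\in\Out(V)$ have order $m$. Write $Q$ for the root lattice and $\pi$ for the projection to $\h^\nu$. Let $\kappa$ be the least common multiple of the numbers $2/\langle\pi\alpha,\pi\alpha\rangle$ for the simple roots $\alpha$, and put $\delta=m^2/\det\pi(Q)$.

\begin{prop}[Diagram Invariants]\label{prop:diaginv}
The rank $r$ of $\MM(V,\nu)$ is the number of orbits of $\nu$ on the simple roots. The level is a multiple of $\kappa$. The determinant is $d=\delta f^2$ for a divisor $f$ of $|Z(V)|$.
\end{prop}
\begin{proof}
The rank is $\dim\h^\nu$. Each $\pi\alpha$ is a $\ft$-weight of $V$, so $q$ takes the value $-\langle\pi\alpha,\pi\alpha\rangle/2$ on $R$. Hence $\kappa\mid\ell$.

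Let $\Gamma\supseteq Q$ be the lattice of $\h$-weights of $V$. Then $Z(V)=\operatorname{Hom}(\Gamma/Q,\C^\times)$ and $P'=\pi(\Gamma)$. Let $\Gamma_0$ and $Q_0$ be the kernels of $\pi$ on $\Gamma$ and $Q$. The algebra $\Com_V(\ft)$ contains the orthogonal complement of $\ft$ in $\h$, on which $\hat\nu$ has order $m$. So $|I|=me$, where $e$ is the order of $\hat\nu^m\in Z(V)$ on $\Com_V(\ft)$. All weights of $\Com_V(\ft)$ lie in $\Gamma_0$, so $e$ divides $[\Gamma_0:Q_0]$.

By \eqref{eq:det}, $d=\delta f^2$ with $f=e\,[\pi(\Gamma):\pi(Q)]$. This number divides $[\Gamma_0:Q_0]\,[\pi(\Gamma):\pi(Q)]=[\Gamma:Q]$.
\end{proof}

These numbers are computed cycle by cycle. Suppose that $\nu$ permutes $t$ simple ideals of level $k$ cyclically, and that $\nu^t$ has $s$ orbits on the simple roots of one of them. The cycle contributes $s$ to $r$, the number $kt\varepsilon$ to the least common multiple $\kappa$, and the factor $(kt)^sc$ to $\delta/m^2$. The constants depend on the type of the ideal and on the order of $\nu^t$ on it, which we write as a left superscript:
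\[
\begin{array}{c|cccccccc}
&A_n&D_n&E_n&B_n,{}^2D_{n+1}&C_n,{}^2A_{2n-1}&F_4,{}^2E_6&G_2,{}^3D_4&{}^2A_{2n}\\\hline
\varepsilon&1&1&1&2&2&2&3&4\\
c&\frac1{n+1}&\frac14&\frac1{9-n}&1&2^{n-2}&4&3&2^n
\end{array}
\]
We write $t$, $\bar t$ or $\tilde t$ for such a cycle according as $\nu^t$ has order $1$, $2$ or $3$ on the diagram of the ideal. The list of cycles is the \emph{type} of $\nu$. Vertical bars separate non-isomorphic ideals, in the order in which they appear in Table~\ref{tab:outer}.

Propositions~\ref{prop:leechinv} and~\ref{prop:diaginv} together show:

\begin{cor}\label{cor:test}
If $\nu$ has class $\sigma$, then $\sigma$ has rank $r$, the level of $\sigma$ is a multiple of $\kappa$, and $D_\sigma/\delta$ is the square of an integer.
\end{cor}

\section{Classification of Cyclic Orbifold Constructions}\label{sec:class}

In this section we determine the neighbour relation on $\cS$.

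\subsection{Main Result}
For a principal class $\sigma$, let $\cN_\sigma\subseteq\cS$ be the set of algebras occurring in $\MM(V_\Lambda,\sigma)$. By Theorem~\ref{thm:cusps}(1), these are the $V$ that have an outer automorphism of class $\sigma$.

\begin{thm}[Main Result]\label{thm:main}
The $15$ sets $\cN_\sigma$ are as listed in Table~\ref{tab:main}. Two algebras $V,V'\in\cS$ satisfy $V'\cong V^{\orb(g)}$ for some automorphism $g$ of finite order if and only if both lie in one of these sets.
\end{thm}

\begin{table}[ht]
\caption{The sets $\cN_\sigma$. Each consists of the whole family in the second column together with the algebras in the last two columns.}\label{tab:main}
\small
\begin{tabular}{l|c|>{\raggedright\arraybackslash}p{4.5cm}|>{\raggedright\arraybackslash}p{4.3cm}}
$\sigma$&Family&Lattice algebras&Other members\\\hline
$1^{24}$&A&&\\
$1^82^8$&B&A3, A6--A9, A11--A16, A18--A24&\\
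$1^63^6$&C&A12, A14, A17--A19, A21--A24&\\
$2^{12}$&D&A4, A5, A10, A14, A15, A17, A19--A24&B3, B5, B6, B8, B10--B17\\
$1^42^24^4$&E&A13, A18--A24&B7, B9, B12--B17\\
$1^45^4$&F&A19, A20, A22--A24&\\
$1^22^23^26^2$&G&A12, A18, A19, A21--A24&B11, B15--B17, C3, C5, C6\\
$1^37^3$&H&A21, A23, A24&\\
$1^22^14^18^2$&I&A18, A22--A24&B14, B16, B17, E3, E5\\
$2^36^3$&J&A17, A21, A22, A24&B15--B17, C4, C6, D1d, D1f, D2c, G2\\
$2^210^2$&K&A20, A22--A24&D1e, D1f, F2\\\hline
$3^8$&&A3, A9, A15, A19, A20, A22--A24&C3, C5, C6\\
$2^44^4$&&A12, A16, A19, A21--A24&B11, B15--B17, D1c, D1e, D1f, D2a--D2c, E4, E5\\
$4^6$&&A10, A14, A17, A20--A24&B13, B15--B17, D1b, D1d--D1f, D2b, D2c, E5\\
$6^4$&&A15, A19, A20, A22--A24&C6, D1c, D1e, D1f, J1b
\end{tabular}
\end{table}

The proof is given in Section~\ref{sec:proof}. The families A to K have $24$, $17$, $6$, $9$, $5$, $2$, $2$, $1$, $1$, $2$ and $1$ members. Taking unions in Table~\ref{tab:main}, we obtain:

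\begin{cor}[Niemeier Lattices]\label{cor:niemeier}
The cyclic orbifold constructions of $V_N$ that lie in $\cS$ form the union of the sets $\cN_\sigma$, where $\sigma$ runs through the principal Frame shapes in $\Out(V_N)$. Their numbers are given in Table~\ref{tab:niemeier} and add up to $1211$. For $A_1^{24}$ only $A_{2,2}F_{4,6}$ is missing, and for $A_2^{12}$ only $A_{6,7}$ is missing.
\end{cor}

\begin{table}[ht]
\caption{Number of members of $\cS$ that are cyclic orbifold constructions of $V_N$.}\label{tab:niemeier}
\small
$\begin{array}{llr|llr|llr}
\text{A1}&D_{24}&24&\text{A9}&D_8^3&44&\text{A17}&A_6^4&55\\
\text{A2}&D_{16}E_8&24&\text{A10}&A_{12}^2&46&\text{A18}&A_5^4D_4&55\\
\text{A3}&E_8^3&44&\text{A11}&A_{11}D_7E_6&41&\text{A19}&D_4^6&66\\
\text{A4}&A_{24}&45&\text{A12}&E_6^4&57&\text{A20}&A_4^6&62\\
\text{A5}&D_{12}^2&45&\text{A13}&A_9^2D_6&46&\text{A21}&A_3^8&66\\
\text{A6}&A_{17}E_7&41&\text{A14}&D_6^4&57&\text{A22}&A_2^{12}&69\\
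\text{A7}&D_{10}E_7^2&41&\text{A15}&A_8^3&54&\text{A23}&A_1^{24}&69\\
\text{A8}&A_{15}D_9&41&\text{A16}&A_7^2D_5^2&49&\text{A24}&\Lambda&70
\end{array}$
\end{table}

\begin{rem}
None of the $15$ sets can be omitted. Each family has a member with trivial outer automorphism group, and such a member lies in only one set. The pairs (A3,\,C3), (A16,\,E4), (A10,\,E5) and (A15,\,J1b) require the last four sets.
\end{rem}

\begin{rem}
A holomorphic \voa{} of central charge $24$ with zero weight-one space has no neighbour in $\cS$ other than possibly $V_\Lambda$. Indeed, the inverse orbifold automorphism has no fixed points on the weight-one space of such a neighbour. So the graph on all $71$ known algebras is obtained by joining the Moonshine module to $V_\Lambda$ \cite{FLM88}.
\end{rem}

\subsection{Outer Automorphisms}
We need the action of $\Out(V)$ on the Dynkin diagram, whereas \cite[Table~1]{BLS23} gives the abstract group. The results of Section~\ref{sec:inv} are enough to recover it. Call $\rk V_1-r$ the \emph{defect} of $\nu$. Theorem~\ref{thm:leech}, Corollary~\ref{cor:test} and Table~\ref{tab:conway} give the following rules.
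\begin{itemize}
\item[(R1)] The rank $r$ is even and different from $14$. So $\nu$ is an even permutation of the simple roots, and in family B every $\nu\neq1$ has defect at least $4$.
\item[(R2)] If $r\geq8$, then $\delta$ is a square.
\item[(R3)] If $r=12$, then $\kappa$ divides $3$ or $4$. If $r=10$, then $\kappa\mid4$. If $r=8$, then $12\nmid\kappa$. If $r=6$, then $5\nmid\kappa$. In particular, in family C every $\nu\neq1$ has defect at least $4$.
\end{itemize}

\begin{prop}[Diagram Actions]\label{prop:actions}
Let $V\in\cS$ lie outside family A and let $G=\Out(V)$ be non-trivial. Then $G$ contains elements of all the types listed in Table~\ref{tab:outer}. Except for B16, B17, C6 and D1f, every non-trivial element has one of these types.
\end{prop}
\begin{proof}
Let $\Delta$ be the automorphism group of the Dynkin diagram.

\emph{Small groups.} Comparing orders, $G=\Delta$ for B3, B7, B11, D1b, D1c, D2a and G2. Likewise, by (R1), $G$ is the even subgroup of $\Delta$ for B5, B6, B10, B12, D1d, E4, E5 and J1b. For D2b there is only one cyclic subgroup of order $4$, and for E3 only one type of even involution.

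For B8, C3 and C5 the listed types are the only ones of the right order with defect at least $4$. For B9 the only alternative is $(1|\bar1|1)$, which violates (R2) at the prime $5$. For F2, (R3) excludes the type $(1\bar1)$.

For C4 the involution has defect at least $4$, so it moves the diagram $A_8$. Then $\kappa=12$, and (R3) gives $r=6$. Its class is therefore J, and the square class of $\delta$ selects the type $(2|\bar1)$.

\emph{B13 and B14.} Here $G\cong\Dih_8$ is dihedral of order $8$ and $\Delta=\Dih_8\times\Dih_8$. The central involution of $G$ is a square, so it has type $1^2$ or $\bar1^2$ on each pair of isomorphic ideals. By (R1) it has type $\bar1^2$ on both pairs, or else we are in case B14 and it has type $(1^2|\bar1^2|1)$. In the latter case a square root has type $(1\bar1|\bar2|1)$ by parity, which violates (R2) at the prime $3$.

So both projections of $G$ are injective, and $G$ is the graph of an automorphism of $\Dih_8$. By (R1) no element has type $1\bar1$ on both pairs. Hence this automorphism swaps the two classes of non-central involutions.

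\emph{B15.} Here $G\cong\Z_2\times S_4$ and $\Delta=S_4\times(S_3\wr\Z_2)$. The second derived subgroup of $S_3\wr\Z_2$ has odd order. So $G''\cong\Z_2^2$ acts trivially on $D_4^2$, and $G$ maps onto the first factor with its centre $\langle u\rangle$ as kernel. By (R1), $u$ has type $(1^4|2)$.

The subgroup preserving both ideals $D_4$ is thus $S_4$. It commutes with $u$ and so acts diagonally on them. By (R3) its $3$-cycles act non-trivially, so it acts through the surjection $S_4\to S_3$. This determines $G$.

\emph{B16.} By (R1), $G\cong W(D_4)$ acts faithfully on $A_3^4$, so it has index $2$ in $\Z_2\wr S_4$. Two of the three such subgroups have an element of order $8$ or a quotient of order $3$, which $W(D_4)$ does not. Hence $G$ is the group of signed permutations with an even number of sign changes.

Let $B\cong\Z_2^3$ be its diagonal subgroup and $\varphi\colon G\to S_4$ the action on $A_1^4$. By (R1), $\varphi$ sends type $\bar1^21^2$ to double transpositions and type $2\,1^2$ to transpositions. By (R3) it is non-trivial on type $3\,1$. So $\varphi$ is onto, $\varphi(B)$ is the normal subgroup of order $4$, and $\varphi(-1)=1$. This gives the first four entries.

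For type $\bar2\,\bar1\,1$ we have $\kappa=8$, so $r=8$ by (R3). The elements over a fixed $4$-cycle form a coset of $B$, so one of them maps to a transposition. The four elements of type $\bar2^2$ over a fixed double transposition lie in a coset of $B$, on which $\varphi$ is two-to-one. So one of them maps to a double transposition.

\emph{B17, D1e and D1f.} The groups $\operatorname{AGL}_4(2)$ and $M_{12}$ act faithfully on $16$ and $12$ points only in the usual ways, and the listed cycle types occur there. For D1e, (R3) excludes transpositions, so $S_5$ acts as $\operatorname{PGL}_2(5)$ on six points.

\emph{C6.} The group $S_6$ has no normal $2$-subgroup, so it permutes the six ideals faithfully. Its signed permutation action is induced from a character of $S_5$. The trivial character would give an element of defect $2$. So each permutation is multiplied by its sign.

\emph{D2c.} Here $|G|=48$. Consider a non-trivial element preserving all four ideals $A_2$. By (R3) it does not have order $3$ on $D_4$, since its square would have $r=10$ and $\kappa=12$. So $\kappa=8$ and $r=8$. By (R2) its type is $(\bar1^4|1)$, and we call this element $-1$. Thus $G/\{\pm1\}\cong S_4$.

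A lift of a transposition cannot square to $-1$, so it is an involution. The type $(2\,1^2|1)$ and its negative are excluded by (R2), so the lift has type $(2\,1\bar1|\bar1)$. Lifts of two disjoint transpositions therefore anticommute. This gives the types $\bar2^2$ and $\bar4$, and parity determines their action on $D_4$. By (R3) the elements of order $3$ act non-trivially on $D_4$.
\end{proof}

\subsection{Proof of the Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the sets $\cN_\sigma$.} For family A we use Corollary~\ref{cor:latclass} and the Frame shapes in $\Out(V_N)$, which are tabulated in the appendix of \cite{HM22}. This gives the lattice algebras in Table~\ref{tab:main}. It also shows that, apart from $V_\Lambda$, only A12 and A19 to A23 have exceptional elements.

Now let $V$ lie in another family. For $\nu=1$ the pair $(r,\kappa)$ equals the pair $(r,\ell)$ of the Frame shape of that family. By Corollary~\ref{cor:test} this identifies the class, except in family I. There $\delta=2^{13}$ excludes the only other candidate, $4^6$.

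For $\nu\neq1$, each class stated in Table~\ref{tab:outer} is the only one that passes the test of Corollary~\ref{cor:test}. The entries marked by a dash pass the test for no principal class, with one exception. The entry for B15 might have class $2^44^4$, but B15 lies in $\cN_{2^44^4}$ anyway.

It remains to see that the four partial lists omit no principal class.
\begin{itemize}
\item For C6 we always have $3\mid\kappa$, and all five principal classes of level divisible by $3$ have been found.
\item For D1f the list contains all non-trivial cycle types of $M_{12}$ with at least six cycles, and both principal classes of rank $4$ have been found.
\item For B16 and B17 we always have $2\mid\kappa$. The only principal classes of even level that have not been found are K and $6^4$. Both have $r=4$. The entry $(\bar1^2)$ of F2 has $\delta=2^65^4=D_\sigma$, and the entry $(1|\tilde1)$ of J1b has $\delta=2^63^6=D_\sigma$. So these two classes have $d=2^65^4$ and $d=2^63^6$. In both of our cases $|Z(V)|=32$, so the odd parts of $d$ and $\delta$ agree.

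For B16, $\delta$ is prime to $5$, and it involves the prime $3$ only for the two listed types with a cycle of length $3$.

For B17, $\delta$ is $m^2$ times the product of the cycle lengths. The only cycle type with $r=4$ and $5\mid m$ is $(5^31)$, for which $\delta=5^5$. If $r=4$, then at most three cycles have length divisible by $3$. As $9\nmid m$, we get $3^6\nmid\delta$.
\end{itemize}
This proves that Table~\ref{tab:main} is correct.

\smallskip
\emph{Step 2: reduction to exceptional elements.} By Theorem~\ref{thm:cusps}(2), any two members of one set $\cN_\sigma$ are neighbours. Conversely, suppose that $V\sim V'$ and that no $\cN_\sigma$ contains both. Then neither is $V_\Lambda$, which lies in all $15$ sets. By Theorem~\ref{thm:cusps} there are $\nu$ and $\nu'$ with $\MM(V,\nu)\cong\MM(V',\nu')$, and both must be exceptional. By Step~1, $V$ and $V'$ are among
\[
\text{A12, A19--A23, B11, B15--B17, C6, D1e, D1f, D2c, E5, F2, J1b.}
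\]
All of these except A20, C6, F2 and J1b lie in $\cN_{2^44^4}$. Looking up these four in Table~\ref{tab:main}, we are left with the following pairs:
\begin{itemize}
\item[(i)] F2 with A12, A21, B11, B15, B16, B17, C6, D2c, E5 or J1b;
\item[(ii)] J1b with A12, B11 or E5;
\item[(iii)] E5 with C6.
\end{itemize}

\smallskip
\emph{Step 3: the remaining pairs.} We show that $r$ and $d$ cannot agree. By \cite[Table~1]{BLS23}, $|Z(V)|$ equals $1$ for F2 and J1b, $2$ for B11 and E5, $3$ for C6, $8$ for B15, $9$ for D2c, and $32$ for B16 and B17.

(i) The exceptional elements of F2 have $r=4$ and $d=2^65^3$. For A12 and A21 the exceptional Frame shapes are $4^28^2$ and $1^12^17^114^1$, so $5\nmid d$. For B11, B15, B16, D2c, E5 and J1b neither $\delta$ nor $|Z(V)|$ involves the prime $5$. For B17 and C6, the conditions $r=4$ and $5\mid d$ force the types $(5^31)$ and $(5\,1)$. These have $\delta=5^5$ and $\delta=3^25^4$, so $5^4\mid d$.

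(ii) The exceptional elements of J1b have $d=2^{10}3^4$. Those of A12 and B11 have $d$ a power of $2$. Those of E5 have $r=4$ and $d\in\{2^43^5,2^63^5\}$.

(iii) The elements of C6 with $r=4$ have the types $(3^2)$, $(4\,2)$, $(5\,1)$, $(4\,\bar1^2)$ and $(\bar3\,2\,\bar1)$. Their values of $\delta$ are $3^8$, $2^{10}3^2$, $3^25^4$, $2^{10}3^3$ and $2^63^6$. As $d$ equals $\delta$ or $9\delta$, it is neither $2^43^5$ nor $2^63^5$.

So none of these pairs are neighbours, and the proof is complete.
\end{proof}

\section*{Appendix. List of Outer Automorphisms}

Table~\ref{tab:outer} lists the algebras outside family A with non-trivial outer automorphism group. The groups are taken from \cite[Table~1]{BLS23}, and the second index of an ideal is its level.

Each type is followed by its class, or by a dash if no principal class is assigned to it. If no bracket follows, then $(r,\kappa)$ equals the pair $(r,\ell)$ of that class. Otherwise the bracket gives $r$, $\kappa$ and, where it is needed, $\delta$. A dagger marks the four partial lists.

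{\small
\renewcommand{\arraystretch}{1.25}
\begin{longtable}{l|l|l|>{\raggedright\arraybackslash}p{6.4cm}}
\caption{Types and classes of outer automorphisms.}\label{tab:outer}\\
&$V_1$&$\Out(V)$&Types and classes\\\hline
\endfirsthead
&$V_1$&$\Out(V)$&Types and classes\\\hline
\endhead
B3&$C_{8,1}F_{4,1}^2$&$\Z_2$&$(1|2)$ D\\
B5&$A_{7,1}D_{9,2}$&$\Z_2$&$(\bar1|\bar1)$ D\\
B6&$B_{4,1}^2D_{8,2}$&$\Z_2$&$(2|1)$ D\\
B7&$B_{4,1}C_{6,1}^2$&$\Z_2$&$(1|2)$ E\\
B8&$A_{5,1}C_{5,1}E_{6,2}$&$\Z_2$&$(\bar1|1|\bar1)$ D\\
B9&$A_{4,1}A_{9,2}B_{3,1}$&$\Z_2$&$(\bar1|\bar1|1)$ E\\
B10&$B_{3,1}^2C_{4,1}D_{6,2}$&$\Z_2$&$(2|1|\bar1)$ D\\
B11&$C_{4,1}^4$&$S_4$&$(2\,1^2)$ D; $(3\,1)$ G; $(2^2)$ $2^44^4$ $[8,4,2^{14}]$; $(4)$ -- $[4,8,2^{14}]$\\
B12&$A_{3,1}A_{7,2}C_{3,1}^2$&$\Z_2^2$&$(\bar1|\bar1|1^2)$ D; $(\bar1|1|2)$ D; $(1|\bar1|2)$ E\\
B13&$A_{3,1}^2D_{5,2}^2$&$\Dih_8$&$(\bar1^2|\bar1^2)$ D; $(2|1\bar1)$ D; $(1\bar1|2)$ E; $(\bar2|\bar2)$ $4^6$ $[6,8,2^{14}]$\\
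B14&$A_{2,1}^2A_{5,2}^2B_{2,1}$&$\Dih_8$&$(2|1\bar1|1)$ D; $(\bar1^2|\bar1^2|1)$ E; $(1\bar1|2|1)$ E; $(\bar2|\bar2|1)$ I $[6,8,2^{13}]$\\
B15&$B_{2,1}^4D_{4,2}^2$&$\Z_2\times S_4$&$(2\,1^2|\bar1^2)$ D; $(2^2|1^2)$ D; $(1^4|2)$ D; $(2\,1^2|2)$ E; $(3\,1|\tilde1^2)$ G; $(3\,1|\tilde2)$ J; $(4|\bar1^2)$ $2^44^4$; $(4|2)$ $4^6$ $[6,8,2^{14}]$; $(2^2|2)$ -- $[8,4,2^{12}]$\\
B16$^\dagger$&$A_{1,1}^4A_{3,2}^4$&$W(D_4)$&$(2\,1^2|2\,1^2)$ D; $(2\,1^2|2\,\bar1^2)$ E; $(3\,1|3\,1)$ G; $(3\,1|\bar3\,\bar1)$ J; $(4|\bar2\,\bar1\,1)$ $2^44^4$; $(2\,1^2|4)$ I $[6,8,2^9]$; $(2^2|\bar2^2)$ $4^6$ $[6,8,2^{12}]$\\
B17$^\dagger$&$A_{1,2}^{16}$&$\operatorname{AGL}_4(2)$&$(2^41^8)$ D; $(2^61^4)$ E; $(3^41^4)$ G; $(6\,3^22\,1^2)$ J; $(4^22^21^4)$ $2^44^4$; $(4^32\,1^2)$ I $[6,8,2^{11}]$; $(4^22^4)$ $4^6$ $[6,8,2^{12}]$\\\hline
C3&$E_{6,3}G_{2,1}^3$&$S_3$&$(\bar1|2\,1)$ G; $(1|3)$ $3^8$\\
C4&$A_{2,1}^2A_{8,3}$&$\Z_2$&$(2|\bar1)$ J\\
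C5&$A_{1,1}^3A_{5,3}D_{4,3}$&$S_3$&$(2\,1|\bar1|\bar1)$ G; $(3|1|\tilde1)$ $3^8$\\
C6$^\dagger$&$A_{2,3}^6$&$S_6$&$(2^21^2)$ G; $(2\,\bar1^4)$ J; $(3\,1^3)$ $3^8$; $(\bar3\,2\,\bar1)$ $6^4$\\\hline
D1b&$B_{6,2}^2$&$\Z_2$&$(2)$ $4^6$ $[6,8,2^{14}]$\\
D1c&$B_{4,2}^3$&$S_3$&$(2\,1)$ $2^44^4$; $(3)$ $6^4$ $[4,12,2^43^6]$\\
D1d&$B_{3,2}^4$&$\operatorname{Alt}_4$&$(3\,1)$ J; $(2^2)$ $4^6$ $[6,8,2^{14}]$\\
D1e&$B_{2,2}^6$&$S_5$&$(5\,1)$ K; $(2^21^2)$ $2^44^4$; $(4\,1^2)$ $4^6$; $(2^3)$ $4^6$ $[6,8,2^{14}]$; $(3^2)$ $6^4$ $[4,12,2^43^6]$; $(6)$ -- $[2,24]$\\
D1f$^\dagger$&$A_{1,4}^{12}$&$M_{12}$&$(3^31^3)$ J; $(5^21^2)$ K; $(2^41^4)$ $2^44^4$; $(4^21^4)$ $4^6$; $(2^6)$ $4^6$ $[6,8,2^{14}]$; $(3^4)$ $6^4$ $[4,12,2^43^6]$\\
D2a&$A_{8,2}F_{4,2}$&$\Z_2$&$(\bar1|1)$ $2^44^4$\\
D2b&$A_{4,2}^2C_{4,2}$&$\Z_4$&$(\bar1^2|1)$ $2^44^4$; $(\bar2|1)$ $4^6$\\
D2c&$A_{2,2}^4D_{4,4}$&$2.S_4$&$(3\,1|\tilde1)$ J; $(\bar1^4|1)$ $2^44^4$; $(2\,1\bar1|\bar1)$ $2^44^4$; $(\bar2^2|1)$ $4^6$; $(\bar3\,\bar1|\tilde1)$ -- $[4,24]$; $(\bar4|\bar1)$ -- $[4,32]$\\\hline
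E3&$A_{1,1}^3A_{7,4}$&$\Z_2$&$(2\,1|\bar1)$ I $[6,8,2^{11}]$\\
E4&$A_{1,1}^2C_{3,2}D_{5,4}$&$\Z_2$&$(2|1|\bar1)$ $2^44^4$\\
E5&$A_{1,2}A_{3,4}^3$&$\Z_2^2{:}S_3$&$(1|2\,\bar1)$ I $[6,8,2^{13}]$; $(1|\bar1^21)$ $2^44^4$; $(1|\bar2\,1)$ $4^6$; $(1|3)$ -- $[4,12,2^43^5]$\\\hline
F2&$A_{4,5}^2$&$\Z_2^2$&$(\bar1^2)$ K; $(2)$ -- $[4,10,2^65^3]$\\
G2&$A_{1,2}A_{5,6}B_{2,3}$&$\Z_2$&$(1|\bar1|1)$ J\\
J1b&$A_{2,6}D_{4,12}$&$S_3$&$(1|\tilde1)$ $6^4$; $(\bar1|\bar1)$ -- $[4,24,2^{10}3^4]$
\end{longtable}
}

\begin{thebibliography}{ELMS21}

\bibitem[BLS23]{BLS23} K.~Betsumiya, C.~H. Lam and H.~Shimakura. Automorphism groups and uniqueness of holomorphic vertex operator algebras of central charge 24. \emph{Comm. Math. Phys.} 399, 2023. arXiv:2203.15992.

\bibitem[Bor95]{Bor95} R.~E. Borcherds. Automorphic forms on $O_{s+2,2}(\mathbb{R})$ and infinite products. \emph{Invent. Math.} 120, 1995.

\bibitem[Bor98]{Bor98} R.~E. Borcherds. Automorphic forms with singularities on Grassmannians. \emph{Invent. Math.} 132, 1998.

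\bibitem[Car12]{Car12} S.~Carnahan. Generalized moonshine, II: Borcherds products. \emph{Duke Math. J.} 161, 2012.

\bibitem[CKLR19]{CKLR19} T.~Creutzig, S.~Kanade, A.~R. Linshaw and D.~Ridout. Schur--Weyl duality for Heisenberg cosets. \emph{Transform. Groups} 24, 2019.

\bibitem[CL19]{CL19} G.~Chenevier and J.~Lannes. \emph{Automorphic forms and even unimodular lattices}. Springer, 2019.

\bibitem[CM16]{CM16} S.~Carnahan and M.~Miyamoto. Regularity of fixed-point vertex operator subalgebras. arXiv:1603.05645.

\bibitem[CS99]{CS99} J.~H. Conway and N.~J.~A. Sloane. \emph{Sphere packings, lattices and groups}. Springer, third edition, 1999.

\bibitem[DJX13]{DJX13} C.~Dong, X.~Jiao and F.~Xu. Quantum dimensions and quantum Galois theory. \emph{Trans. Amer. Math. Soc.} 365, 2013.

\bibitem[DM97]{DM97} C.~Dong and G.~Mason. On quantum Galois theory. \emph{Duke Math. J.} 86, 1997.

\bibitem[DM04]{DM04} C.~Dong and G.~Mason. Holomorphic vertex operator algebras of small central charge. \emph{Pacific J. Math.} 213, 2004.

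\bibitem[DM06]{DM06} C.~Dong and G.~Mason. Integrability of $C_2$-cofinite vertex operator algebras. \emph{Int. Math. Res. Not.}, 2006.

\bibitem[DRX17]{DRX17} C.~Dong, L.~Ren and F.~Xu. On orbifold theory. \emph{Adv. Math.} 321, 2017.

\bibitem[DSW23]{DSW23} T.~Driscoll-Spittler, N.~R. Scheithauer and J.~Wilhelm. Reflective modular varieties and their cusps. arXiv:2312.02768.

\bibitem[ELMS21]{ELMS21} J.~van Ekeren, C.~H. Lam, S.~M\"oller and H.~Shimakura. Schellekens' list and the very strange formula. \emph{Adv. Math.} 380, 2021.

\bibitem[EMS20]{EMS20} J.~van Ekeren, S.~M\"oller and N.~R. Scheithauer. Construction and classification of holomorphic vertex operator algebras. \emph{J. Reine Angew. Math.} 759, 2020.

\bibitem[FLM88]{FLM88} I.~Frenkel, J.~Lepowsky and A.~Meurman. \emph{Vertex operator algebras and the Monster}. Academic Press, 1988.

\bibitem[HL90]{HL90} K.~Harada and M.-L. Lang. On some sublattices of the Leech lattice. \emph{Hokkaido Math. J.} 19, 1990.

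\bibitem[HM22]{HM22} G.~H\"ohn and S.~M\"oller. Systematic orbifold constructions of Schellekens' vertex operator algebras from Niemeier lattices. \emph{J. Lond. Math. Soc.} 106, 2022. arXiv:2010.00849.

\bibitem[HM23]{HM23} G.~H\"ohn and S.~M\"oller. Classification of self-dual vertex operator superalgebras of central charge at most 24. arXiv:2303.17190.

\bibitem[H\"oh17]{Hoe17} G.~H\"ohn. On the genus of the Moonshine module. arXiv:1708.05990.

\bibitem[Kac90]{Kac90} V.~G. Kac. \emph{Infinite-dimensional Lie algebras}. Cambridge University Press, third edition, 1990.

\bibitem[Kon85]{Kon85} T.~Kondo. The automorphism group of Leech lattice and elliptic modular functions. \emph{J. Math. Soc. Japan} 37, 1985.

\bibitem[Li96]{Li96} H.~Li. Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules. \emph{Contemp. Math.} 193, 1996.

\bibitem[Mas14]{Mas14} G.~Mason. Lattice subalgebras of strongly regular vertex operator algebras. In \emph{Conformal field theory, automorphic forms and related topics}. Springer, 2014.

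\bibitem[Miy15]{Miy15} M.~Miyamoto. $C_2$-cofiniteness of cyclic-orbifold models. \emph{Comm. Math. Phys.} 335, 2015.

\bibitem[Mor21]{Mor21} Y.~Moriwaki. Genus of vertex algebras and mass formula. \emph{Math. Z.} 299, 2021.

\bibitem[MR24]{MR24} S.~M\"oller and B.~C. Rayhaun. Equivalence relations on vertex operator algebras, II: Witt equivalence and orbifolds. arXiv:2410.18166.

\bibitem[MS23]{MS23} S.~M\"oller and N.~R. Scheithauer. Dimension formulae and generalised deep holes of the Leech lattice vertex operator algebra. \emph{Ann. of Math.} 197, 2023.

\bibitem[PPV16]{PPV16} N.~M. Paquette, D.~Persson and R.~Volpato. Monstrous BPS-algebras and the superstring origin of moonshine. arXiv:1601.05412.

\bibitem[Sch93]{Sch93} A.~N. Schellekens. Meromorphic $c=24$ conformal field theories. \emph{Comm. Math. Phys.} 153, 1993.

\bibitem[SWW26]{SWW26} K.~Sun, H.~Wang and B.~Williams. Singular automorphic products and BKM algebras. arXiv:2609.15658.

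\bibitem[WW22]{WW22} H.~Wang and B.~Williams. The fake monster algebra and singular Borcherds products. arXiv:2207.14518.

\bibitem[Zhu96]{Zhu96} Y.~Zhu. Modular invariance of characters of vertex operator algebras. \emph{J. Amer. Math. Soc.} 9, 1996.

\end{thebibliography}

\end{document}
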